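\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Firm}{Firm}
\DeclareMathOperator{\Ind}{Ind}
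\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[Purity without flatness]{Purity without flatness for commutative Hopf algebroids, and almost fibre functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
El Kaoutit, Ghobadi, Saracco and Vercruysse asked if and when a commutative Hopf algebroid is pure, or faithfully flat, over a sub-Hopf algebroid. We prove, in every characteristic, that the natural necessary condition, flatness of the quotient over the base, does not imply purity, and that purity does not imply flatness. Both failures occur for commutative and cocommutative Hopf algebras over a local ring. The examples come from fibre functors with values in almost modules. We show that in characteristic zero every rigid symmetric category has such a functor, and that every pre-Tannakian category, of whatever growth, becomes the category of almost comodules over a flat commutative Hopf algebra after an extension of scalars.
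\end{abstract}

\maketitle

\begin{small}
\tableofcontents
\end{small}

\section*{Introduction}

\subsection*{Motivation and overview}
A commutative Hopf algebra over a field is faithfully flat over each of its Hopf subalgebras \cite[Theorem 3.1]{Tak}. This theorem of Takeuchi underlies the correspondence between Hopf subalgebras and normal Hopf ideals, and with it the exactness properties of affine groups. El Kaoutit, Ghobadi, Saracco and Vercruysse \cite{EGSV} extended the correspondence to commutative Hopf algebroids, that is, to affine groupoid schemes. They replaced Takeuchi's theorem by a hypothesis of purity, and they asked if and when a commutative Hopf algebroid is pure, or faithfully flat, over a sub-Hopf algebroid \cite[\S3.3]{EGSV}.

For an inclusion $(A,\cK)\subseteq(A,\cH)$ of flat commutative Hopf algebroids one has
\begin{equation}\label{eq:chain}
\cH \text{ faithfully flat over } \cK\ \Longrightarrow\ \cH \text{ pure over } \cK\ \Longrightarrow\ \cH/\cK \text{ flat over } A .
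\end{equation}
The last condition is not automatic, as the inclusion $A[\pi T]\subseteq A[T]$ over a discrete valuation ring shows. It holds trivially when $A$ is a field. Extending Takeuchi's theorem therefore means reversing the implications in \eqref{eq:chain}.

For Hopf algebras over a Dedekind ring both were reversed by Duong and Hai \cite[\S4.1]{DH}. For Hopf algebras over a noetherian ring, the same follows from Takeuchi's theorem and the fibre criterion of Hai, Nguyen and dos Santos \cite[\S3]{HNS}. Coulembier \cite{Cou} proved a version of Takeuchi's theorem inside certain tensor categories. The counterexamples to flatness of Schauenburg \cite{Sch} and Skryabin \cite{Skr} are noncommutative.

We show that over a general base neither implication can be reversed. The reason is that flat modules over a commutative ring, once one gives up the unit object, are flexible enough to contain a copy of any rigid symmetric category of characteristic zero. This yields a form of Tannaka duality which needs no condition on dimensions or growth.

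\subsection*{Description of the main results}
A commutative Hopf algebra over $A$ is a commutative Hopf algebroid whose source and target agree. We write $\cK^+$ for the kernel of the counit.

\begin{alphthm}[Theorems \ref{thm:notpure} and \ref{thm:notflat}]\label{thmA}
Let $\K$ be any field. There are a commutative local $\K$-algebra $A$, with nil maximal ideal, and inclusions $\cL\subseteq\cD$ and $\cK\subseteq\cH$ of commutative and cocommutative Hopf $A$-algebras, such that $\cL$, $\cD/\cL$, $\cK$ and $\cH/\cK$ are flat over $A$ and the following hold.
\begin{enumerate}
\item[(a)] $\cL\neq\cD$ and $\cD\cL^+=\cD^+$. The algebra $\cD$ is neither pure nor flat over $\cL$.
\item[(b)] $\cK$ is a direct summand of the $\cK$-module $\cH$, so that $\cH$ is pure over $\cK$. However, $\cH/\cH\cK^+$ is not flat over $A$, and $\cH$ is not flat over $\cK$.
\end{enumerate}
\end{alphthm}

By (a), the purity hypothesis in \cite[Theorem B]{EGSV} cannot be weakened to flatness of the quotient. By (b), that theorem is strictly more general than its faithfully flat form, and the quotients it produces need not be quotients for the fpqc topology (Corollary \ref{cor:groupoids}). By the results recalled above, the ring $A$ cannot be noetherian. We do not know whether it can be reduced.

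To state the other results, let $\Lambda=\K[x^{1/2^\infty}]/(x)$, with its idempotent maximal ideal $\m$. A module $N$ over a commutative $\Lambda$-algebra $A$ is \emph{firm} if $\m\ot_\Lambda\m\ot_\Lambda N\to N$ is bijective. Firm modules form a symmetric monoidal abelian category $\Firm(A)$, which is equivalent to the category of almost modules of Faltings and Gabber--Ramero \cite{GR}. By a \emph{tensor category} we mean an essentially small abelian $\K$-linear rigid symmetric monoidal category with $\End(\one)=\K$. It is \emph{pre-Tannakian} if its objects have finite length and its morphism spaces have finite dimension.

\begin{alphthm}[Theorem \ref{thm:fibre}]\label{thmB}
Let $\sC$ be an essentially small additive rigid symmetric monoidal category, linear over a field $\K$ of characteristic zero. There are a commutative $\Lambda$-algebra $A$ and a faithful $\K$-linear symmetric monoidal functor $\sC\to\Firm(A)$ whose values are flat $A$-modules. If $\sC$ is a tensor category, the functor can be chosen exact.
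\end{alphthm}

\begin{alphthm}[Theorem \ref{thm:reconstruction}]\label{thmC}
Let $\sT$ be a pre-Tannakian category over an algebraically closed field of characteristic zero. There are a commutative $\Lambda$-algebra $A$ with $\m A\neq0$ and a flat commutative Hopf $A$-algebra $\cH$, together with a symmetric monoidal equivalence
\[
\{\text{firm $A$-modules in }\Ind\sT\}\ \simeq\ \{\text{firm $\cH$-comodules}\}.
\]
\end{alphthm}

For comparison, Deligne proved that a tensor category of characteristic zero has a fibre functor to ordinary modules over a non-zero ring exactly when all its dimensions are natural numbers \cite[Th\'eor\`eme 7.1]{Del90}. Super fibre functors require moderate growth \cite{Del02}. Theorems \ref{thmB} and \ref{thmC} apply to super vector spaces and to the categories $\mathrm{Rep}(GL_t)$ and $\mathrm{Rep}(S_t)$ for $t\notin\ZZ$, and in each case $A$ is an ordinary commutative ring.

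Building a fibre functor from universal algebras is Deligne's method \cite[\S7]{Del90}. He forces an object to become free. We only force a nilpotent multiple of its identity to factor through a free module. A Reynolds operator, familiar from \cite{HR}, shows that there is no obstruction to this in characteristic zero. For Theorem \ref{thmA} we apply the construction to ultraproducts of categories of modular representations, of the kind used in \cite{Del07,Har}. There a Koszul complex and Serre's product of Bocksteins \cite{Ser} take the place of the Reynolds operator. The formalism of almost modules, including the adjunction of a unit, is taken from \cite[Chapter 2]{GR}. Traces and ranks of almost projective modules are studied in \cite[Chapter 4]{GR}, and we claim no novelty for individual exotic modules, such as the image of the odd line.

\section{Preliminaries and notation}\label{sec:prelim}

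We fix a field $\K$. Algebras and Hopf algebras are commutative, unless they are endomorphism algebras.

\subsection{Pure extensions and kernels}
A ring map $\cK\to\cH$ is \emph{pure} if $N\to N\ot_\cK\cH$ is injective for every $\cK$-module $N$. In that case $\cK$ is the equalizer of the two maps $\cH\to\cH\ot_\cK\cH$ \cite[\S1.2]{EGSV}.

If $\cK\to\cH$ is a morphism of Hopf $A$-algebras, then $\cH/\cH\cK^+=\cH\ot_\cK A$ represents the kernel of $\Spec\cH\to\Spec\cK$. The assignment $(g,n)\mapsto(g,gn)$ gives an isomorphism of $\cH$-algebras
\begin{equation}\label{eq:galois}
\cH\ot_\cK\cH\ \cong\ \cH\ot_A(\cH/\cH\cK^+).
\end{equation}

\subsection{Firm modules}
Put
\[
\Lambda=\K[x_1,x_2,\dots]/(x_1^2,\ x_{j+1}^2-x_j\mid j\geq1),\qquad \m=(x_1,x_2,\dots).
\]
Then $x_1\neq0$, $x_j^{2^j}=0$ and $\m^2=\m$. Let $E$ be the colimit of
$\Lambda\xrightarrow{x_2}\Lambda\xrightarrow{x_3}\cdots$,
and let $e_j\in E$ be the image of the unit of the $j$-th term. The module $E$ is flat, and $e_j\mapsto x_j$ defines a map $\mu\colon E\to\Lambda$ with image $\m$. From $x_ie_j=x_je_i$ we get $x_iy=\mu(y)e_i$ for all $y\in E$. Thus $\m$ kills both the kernel and the cokernel of $\mu$.

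By an \emph{ambient category} we mean a $\K$-linear Grothendieck category $\sM$ with a $\K$-bilinear symmetric monoidal structure, cocontinuous in each variable, such that $\Gamma=\Hom(\one,-)$ preserves filtered colimits. We use three kinds:
\begin{itemize}
\item vector spaces;
\item the $\K$-linear presheaves on an essentially small $\K$-linear symmetric monoidal category $\sC$, with Day convolution, in which we identify $\sC$ with its Yoneda image;
\item the ind-completion $\Ind\sT$ of a tensor category, where $\ot$ is exact and $\one$ is simple.
\end{itemize}
A vector space or an algebra $V$ is identified with the object $V\ot\one$ of $\sM$.

For a $\Lambda$-module $N$ in $\sM$, set
\[
N_!=E\ot_\Lambda N=\varinjlim\big(N\xrightarrow{x_2}N\xrightarrow{x_3}\cdots\big).
\]
This functor is exact and cocontinuous, and it commutes with $\Gamma$. The natural map $\mu_N\colon N_!\to N$ has image $\m N$, and $N_!=0$ if and only if $\m N=0$. Consequently:
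\begin{equation}\label{eq:almostiso}
\text{if $\m$ kills the kernel and the cokernel of $f$, then $f_!$ is an isomorphism.}
\end{equation}
In particular $E\ot_\Lambda E\cong E\cong\m\ot_\Lambda\m$.

We call $N$ \emph{firm} if $\mu_N$ is an isomorphism. Every $N_!$ is firm. For a $\Lambda$-algebra $R$ in $\sM$, the firm $R$-modules are closed under kernels, colimits and tensor products with arbitrary $R$-modules. They form a symmetric monoidal abelian category $\Firm(R)$, with product $\ot_R$ and unit $R_!$.

\subsection{Adjoining a unit}
Let $A$ be an ordinary $\Lambda$-algebra. A Hopf algebra $B$ in $\Firm(A)$ decomposes as $B=A_!\oplus B^+$. Let
\[
B^\natural=A\oplus B^+
\]
be the $A$-algebra obtained by adjoining a unit to $B^+$.

\begin{lemma}\label{lem:unit}
The algebra $B^\natural$ is a Hopf $A$-algebra, functorially in $B$, and $(B^\natural)_!=B$. It is cocommutative, or flat over $A$, if $B$ is. If $B\to B'$ is an injective morphism of Hopf algebras in $\Firm(A)$, then $B^\natural\to B'^\natural$ is injective with cokernel $B'/B$.
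\end{lemma}

\begin{proof}
A Hopf algebra is a cogroup in the category of augmented algebras. Equivalently, it is a cogroup in the category of non-unital commutative algebras, where the coproduct of $I$ and $I'$ is $I\oplus I'\oplus(I\ot_AI')$. The inclusion of $\Firm(A)$ into $A$-modules preserves these coproducts, hence cogroups and cocommutative cogroups. The other claims follow from the decompositions $B=A_!\oplus B^+$ and $B^\natural=A\oplus B^+$.
\end{proof}

\section{Almost fibre functors for rigid categories}\label{sec:fibre}

In this section we set up the construction in any characteristic, and then prove Theorems \ref{thmB} and \ref{thmC}.

\subsection{Almost trivial objects}
Let $R$ be a $\Lambda$-algebra in an ambient category $\sM$, and put
\begin{equation}\label{eq:omega}
A=\Gamma(R),\qquad \omega(Y)=\Gamma(R\ot Y)_!\,.
\end{equation}
Then $\omega\colon\sM\to\Firm(A)$ is a $\K$-linear lax symmetric monoidal functor with $\omega(\one)=A_!$.

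\begin{definition}
A dualizable object $X$ is \emph{almost trivial} over $R$ if, for every $j$, multiplication by $x_j$ on the $R$-module $R\ot X$ factors through $R^n$ for some $n$.
\end{definition}

Almost trivial objects are closed under direct summands, finite direct sums and duals. They are also closed under tensor products, because $x_j=x_{j+1}^2$.

\begin{lemma}\label{lem:monoidal}
If $X$ is almost trivial, then $\omega(X)$ is a flat $A$-module, and the map $\omega(X)\ot_A\omega(Y)\to\omega(X\ot Y)$ is an isomorphism for every $Y$.
\end{lemma}

\begin{proof}
Multiplication by $x_j$ on $\Gamma(R\ot X)$ factors through some $A^n$. So $\m$ kills $\Tor_1^A(\Gamma(R\ot X),N)$ for all $N$. Since $E$ is flat, it follows that $\Tor_1^A(\omega(X),N)=0$.

The map $\tau_P\colon\Gamma(P)\ot_A\Gamma(R\ot Y)\to\Gamma(P\ot Y)$ is natural in the $R$-module $P$ and bijective for $P=R^n$. If $x_j\,\id_P$ factors through $R^n$, naturality shows that $x_j$ kills the kernel and the cokernel of $\tau_P$. Take $P=R\ot X$ and apply \eqref{eq:almostiso}.
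\end{proof}

Thus $\omega$ is a symmetric monoidal functor on almost trivial objects. It takes almost trivial Hopf algebras to flat Hopf algebras in $\Firm(A)$. The next lemma will be used to detect non-flat modules.

\begin{lemma}\label{lem:regular}
Let $f\colon X\to Y$ be a morphism of almost trivial objects such that $\coker\omega(f)$ is flat over $A$. Then there is an $R$-linear map $g\colon R\ot Y\to R\ot X$ with $fgf=x_1f$.
\end{lemma}

\begin{proof}
Let $\pi\colon\omega(Y)\to N$ be the cokernel, and let $Z$ be the kernel of $\omega(f^*)\colon\omega(Y^*)\to\omega(X^*)$. We write $f$ and $f^*$ also for their images under $\omega$. Consider
\[
c=e_1\ot\mathrm{coev}_Y\ \in\ \omega(Y^*\ot Y)=\omega(Y^*)\ot_A\omega(Y),
\]
and define $c_X$ in the same way. Then $(f^*\ot1)c=(1\ot f)c_X$, so $(f^*\ot\pi)c=0$.

Since $N$ is flat, $(1\ot\pi)c$ comes from $Z\ot_AN$, and hence from $Z\ot_A\omega(Y)$. This gives an element $s\in\omega(Y^*)\ot_A\omega(Y)$ with $(f^*\ot1)s=0$ and $(1\ot\pi)(c-s)=0$. So $c-s=(1\ot f)g'$ for some $g'\in\omega(Y^*\ot X)$, and
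\[
(f^*\ot1)c=(f^*\ot f)g'.
\]
Apply $\mu$ to this equation. We obtain $x_1f=fgf$, where $g=\mu(g')$ lies in $\Gamma(R\ot Y^*\ot X)=\Hom_R(R\ot Y,R\ot X)$.
\end{proof}

\subsection{Existence in characteristic zero}

\begin{lemma}\label{lem:key}
Assume that $\K$ has characteristic zero. Let $X$ be a dualizable object of $\sM$, and let $x\in\Lambda$ satisfy $x^{n+1}=0$. There is a $\Lambda$-algebra $B$ in $\sM$ such that the unit $\Lambda\to B$ has a $\Lambda$-linear retraction, and such that multiplication by $x$ on $B\ot X$ factors through $B^n$.
\end{lemma}

\begin{proof}
Let $V=\K^n$ and $P=\Sym(X\ot X^*)$. Let $Q$ be the quotient of
\[
\Sym\big((X\ot V)\oplus(X^*\ot V^*)\big)
\]
by its part of degree greater than $2n$. The coevaluation of $V$ gives a map $X\ot X^*\to(X\ot V)\ot(X^*\ot V^*)$, and hence an algebra map $q\colon P\to Q$.

For $a+b\leq2n$, the component of $Q$ of bidegree $(a,b)$ is the object of coinvariants
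\[
Q_{a,b}=\big(X^{\ot a}\ot X^{*\ot b}\ot W_{a,b}\big)_{\mathfrak S_a\times\mathfrak S_b},\qquad W_{a,b}=V^{\ot a}\ot V^{*\ot b}.
\]
Write $W_{a,b}=W^0_{a,b}\oplus W^1_{a,b}$, where the first summand consists of the $GL(V)$-invariants and the second is the sum of the non-trivial irreducible subrepresentations. Both are stable under $\mathfrak S_a\times\mathfrak S_b$, so we obtain a decomposition $Q=Q^0\oplus Q^1$. Multiplication by $X\ot X^*$ is induced by the $GL(V)$-equivariant maps $W_{a,b}\to W_{a+1,b+1}$, $w\mapsto w\ot\mathrm{coev}_V$. Therefore $Q^0$ and $Q^1$ are $P$-submodules.

We have $W^0_{a,b}=0$ for $a\neq b$. For $d\leq n$, Schur--Weyl duality says that the translates of $\mathrm{coev}_V^{\ot d}$ under $\mathfrak S_d\times\mathfrak S_d$ form a basis of $W^0_{d,d}$, and that its stabilizer is the diagonal subgroup. It follows that $q$ identifies
\[
\Sym^d(X\ot X^*)=(X^{\ot d}\ot X^{*\ot d})_{\mathfrak S_d}
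\]
with $Q^0_{d,d}$. Hence $q$ induces an isomorphism $P/P_{>n}\cong Q^0$.

Let $P\to\Lambda$ be the algebra map that extends $x\cdot\mathrm{ev}_X$. It kills $P_{>n}$, because $x^{n+1}=0$. Set
\[
B=Q\ot_P\Lambda=\Lambda\oplus(Q^1\ot_P\Lambda).
\]
This decomposition gives the retraction.

The generators of $Q$ provide maps $u_r\colon X\to B$ and $w_r\colon X^*\to B$ for $1\leq r\leq n$. By construction, $\sum_r u_r\cdot w_r=x\cdot\mathrm{ev}_X$ as maps $X\ot X^*\to B$. Let $v_r\colon\one\to B\ot X$ be the transpose of $w_r$. Then $(u_r)$ and $(v_r)$ extend to $B$-linear maps $B\ot X\to B^n\to B\ot X$ whose composite is multiplication by $x$.
\end{proof}

\begin{theorem}\label{thm:fibre}
Let $\K$ have characteristic zero, and let $\sC$ be an essentially small additive $\K$-linear rigid symmetric monoidal category. There are a $\Lambda$-algebra $A$ and a faithful $\K$-linear symmetric monoidal functor $\omega\colon\sC\to\Firm(A)$ whose values are flat $A$-modules. If $\sC$ is a tensor category, then $\omega$ can be chosen exact.
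\end{theorem}

\begin{proof}
For the first claim, let $\sM$ be the category of presheaves on $\sC$, and put $S=\one$.

For the second claim, let $\sM=\Ind\sC$. Every short exact sequence of $\sC$ splits after extension of scalars to some non-zero algebra in $\sM$ \cite[Lemme 7.14]{Del90}. Choose one such algebra for each isomorphism class of sequences, and let $S$ be their tensor product, that is, the filtered colimit of their finite tensor products. Since $\one$ is simple and $\ot$ is exact, the unit of $S$ is a monomorphism. In both cases, $Y\to S\ot Y$ is a monomorphism for every $Y$.

For each isomorphism class $X$ in $\sC$ and each $j$, Lemma \ref{lem:key} with $x=x_j$ and $n=2^j$ gives an algebra $B_{X,j}$. Let $R_0$ be the tensor product of all these algebras over $\Lambda$. The tensor products of the retractions are compatible with the transition maps, so they define a retraction $\rho\colon R_0\to\Lambda$ of the unit. Put $R=R_0\ot S$, and define $A$ and $\omega$ by \eqref{eq:omega}.

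Every object of $\sC$ is almost trivial over $R$. By Lemma \ref{lem:monoidal}, $\omega$ is symmetric monoidal on $\sC$ and has flat values. In the second case it takes short exact sequences to split ones.

By rigidity, it suffices to test faithfulness on morphisms $y\colon\one\to Y$. If $\omega(y)=0$, then $x_1(1_R\ot y)=0$ in $\Gamma(R_0\ot S\ot Y)$. Apply $\rho$, followed by a linear form on $\Lambda$ that takes $x_1$ to $1$. This gives $1_S\ot y=0$, so $y=0$.
\end{proof}

\begin{remark}
Theorem \ref{thm:fibre} fails for super vector spaces in characteristic $p>2$. Suppose that $\omega$ exists, and let $N$ be the image of the odd line. The symmetry of $N\ot_AN$ is $-1$, so $\Sym^pN=0$. The Frobenius pullback $F^*N$ of a flat module embeds in $\Sym^pN$, by Lazard's theorem and the case of free modules. Hence $F^*N=0$. But $F^*(N\ot_AN)\cong F^*(A_!)$ surjects onto the ideal generated by the elements $x_j^p$, which is $\m A\neq0$.
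\end{remark}

\subsection{Reconstruction of the Hopf algebra}
Let $\sT$ be a tensor category of characteristic zero. Let $R$ be the algebra in $\Ind\sT$ constructed in the proof of Theorem \ref{thm:fibre}, and let $A=\Gamma(R)$. There is a canonical algebra map $A\to R$ in $\Ind\sT$.

\begin{lemma}\label{lem:affine}
The functor $\Gamma$ is cocontinuous on $R$-modules. It restricts to a symmetric monoidal equivalence $\Firm(R)\to\Firm(A)$, with inverse $R\ot_A-$.
\end{lemma}

\begin{proof}
The functor $\Gamma(R\ot-)$ is exact on $\sT$ and preserves filtered colimits, so it is exact on $\Ind\sT$. An $R$-module $P$ is naturally a retract of $R\ot P$ in $\Ind\sT$. Hence $\Gamma$ is exact on $R$-modules, and therefore cocontinuous.

Its left adjoint $R\ot_A-$ is symmetric monoidal. The unit $N\to\Gamma(R\ot_AN)$ is bijective for $N=A$, and so for every $N$. The counit $c_P\colon R\ot_A\Gamma(P)\to P$ is invertible for $P=R^n$. As in Lemma \ref{lem:monoidal}, it follows that $(c_P)_!$ is invertible for $P=R\ot X$ with $X\in\sT$. Every $R$-module is the cokernel of a map between direct sums of such modules, so $(c_P)_!$ is always invertible. Finally, both functors commute with $(-)_!$.
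\end{proof}

\begin{theorem}\label{thm:reconstruction}
Suppose that $\K$ is algebraically closed of characteristic zero and that $\sT$ is pre-Tannakian. Then $\m A\neq0$, and there is a flat Hopf $A$-algebra $\cH$ such that the symmetric monoidal category $\sT_A$ of firm $A$-modules in $\Ind\sT$ is equivalent to that of firm $\cH$-comodules.
\end{theorem}

\begin{proof}
We have $\m A\neq0$ because $\omega$ is faithful. We first show that
\[
\Phi=R\ot_A-\colon\sT_A\to\Firm(R)
\]
is exact and faithful.

For an $A$-module $P$ in $\Ind\sT$, let $\mathrm{Bar}(P)$ be its bar resolution, with terms $A^{\ot(h+1)}\ot P$. Let $\Phi_h(P)$ be the $h$-th homology of $(R\ot_A\mathrm{Bar}(P))_!$. Since $\ot$ is exact, the functors $\Phi_h$ have long exact sequences. They preserve filtered colimits, and $\Phi_0=\Phi$ on $\sT_A$. If $P=Y\ot N$, with $Y\in\sT$ and $N$ an ordinary $A$-module, then
\[
(R\ot_A\mathrm{Bar}(P))_!=Y\ot\big(R\ot_A\mathrm{Bar}(N)_!\big).
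\]
By Lemma \ref{lem:affine}, $\Phi_h(P)=0$ for $h>0$. Moreover $\Phi_0(P)=Y\ot(R\ot_AN_!)$ is non-zero whenever $Y$ and $N_!$ are.

A non-zero $A$-module $P$ in $\Ind\sT$ has a simple subobject $Y\in\sT$. As $\End(Y)=\K$, the evaluation $Y\ot\Hom(Y,P)\to P$ is an $A$-linear monomorphism. By transfinite induction, $P$ has a continuous exhaustive filtration with quotients of the form $Y_\alpha\ot N_\alpha$, where $Y_\alpha$ is simple. Thus $\Phi_h=0$ for $h>0$, and $\Phi_0$ is exact. If $P$ is firm and non-zero, then $(N_\alpha)_!\neq0$ for some $\alpha$, so $\Phi(P)$ has a non-zero subquotient. This proves that $\Phi$ is exact and faithful.

Restriction of scalars is right adjoint to $\Phi$. By Beck's theorem, $\sT_A$ is equivalent, as a symmetric monoidal category, to the category of coalgebras for the monoidal comonad $P\mapsto R\ot_AP$ on $\Firm(R)$. Under Lemma \ref{lem:affine} this comonad becomes
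\[
N\longmapsto B\ot_AN,\qquad B=\Gamma(R\ot_AR)_!\,.
\]

The pair $(R,R\ot_AR)$ is a Hopf algebroid in $\Ind\sT$, whose source and target agree on $A$. Lemma \ref{lem:affine} identifies
\[
\Gamma\big((R\ot_AR)\ot_R(R\ot_AR)\big)_!=B\ot_AB .
\]
Hence $B$ is a Hopf algebra in $\Firm(A)$, and the coalgebras for the comonad are the $B$-comodules. The comonad is exact, so $B\ot_A-$ is exact on firm modules. Since $B\ot_AN=B\ot_AN_!$ for every $A$-module $N$, the module $B$ is flat.

Take $\cH=B^\natural$. For firm $N$ we have $\cH\ot_AN=B\ot_AN$, so firm $\cH$-comodules are the same as $B$-comodules.
\end{proof}

\section{Commutative Hopf algebroids and affine groupoids}\label{sec:examples}

We now prove Theorem \ref{thmA}. The field $\K$ is again arbitrary. Lemma \ref{lem:key} is then unavailable, so we construct $R$ by hand and establish the one property of it that we need.

\subsection{A trace computation}
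Let $\kappa$ be a field, $\Omega$ a finite set and $J\geq1$. Consider the polynomial ring over $\kappa$ in the variables
\[
x_J,\quad u^j_{rb},\quad v^j_{ar}\qquad(1\leq j\leq J,\quad 1\leq r\leq4^j,\quad a,b\in\Omega).
\]
Here $j$ is an upper index, and we call $a$ and $b$ the \emph{labels} of the variables. Put $x_j=x_J^{2^{J-j}}$ and $z^j_{ab}=\sum_rv^j_{ar}u^j_{rb}$. Grade the ring by
\[
\deg x_j=2^{-j},\qquad \deg u^j_{rb}=\deg v^j_{ar}=2^{-j-1}.
\]
Let $C(\Omega)$ be the Koszul complex of the homogeneous elements $z^j_{ab}-\delta_{ab}x_j$. The corresponding exterior generator has degree $2^{-j}$ and labels $a,b$.

Let $T_J(\Omega)$ be the quotient of $H_0(C(\Omega))$ by its part of degree at least $1$. It is a finite-dimensional algebra, and the $2^{J+1}$-th power of its augmentation ideal is zero.

\begin{lemma}\label{lem:koszul}
For $h>0$, the group $H_h(C(\Omega))$ vanishes in degrees at most $1/2$. Moreover $x_1\neq0$ in $T_J(\Omega)$.
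\end{lemma}

\begin{proof}
Write $C=C(\Omega)$. Then $C/x_JC=\bigotimes_jC^j$, where $C^j$ is the Koszul complex of the elements $z^j_{ab}$ over $\kappa[u^j,v^j]$. We first show that $C^j$ has no higher homology in degrees at most $1/2$, and we drop the index $j$ from the variables.

The complex $C^j$ is graded by $\ZZ^\Omega\times\ZZ^\Omega$, with $v_{ar}$ in multidegree $(a,0)$ and $u_{rb}$ in multidegree $(0,b)$. A non-zero component of degree at most $1/2$ has its multidegree supported on subsets $I,I'\subseteq\Omega$ with $|I|+|I'|\leq2^j$. This component is also a component of the Koszul complex of
\[
(z_{ab})_{a\in I,\,b\in I'}\quad\text{over}\quad\kappa[v_{ar},u_{rb}\mid a\in I,\ b\in I'].
\]
So it suffices to see that these $z_{ab}$ form a regular sequence.

Choose an injection $r\colon I\times I'\to\{1,\dots,4^j\}$. Set to zero all variables other than the $v_{a,r(a,b)}$ and the $u_{r(a,b),b}$. Then $z_{ab}$ becomes $v_{a,r(a,b)}u_{r(a,b),b}$, and these monomials involve disjoint pairs of variables. Hence the discarded variables, followed by the $z_{ab}$, form a regular sequence. Its members are homogeneous of positive degree, so it remains regular in any order. Thus the $z_{ab}$ form a regular sequence.

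By the K\"unneth formula, $C/x_JC$ has no higher homology in degrees $\delta\leq1/2$. Consider the exact sequence
\[
H_{h+1}(C/x_JC)_\delta\to H_h(C)_{\delta-2^{-J}}\xrightarrow{x_J}H_h(C)_\delta\to H_h(C/x_JC)_\delta .
\]
For $h>0$, it gives $H_h(C)_\delta=0$ by induction on $\delta$. For $h=0$, it shows that multiplication by $x_J$ is injective in this range. Since $H_0(C)_0=\kappa$, the element $x_1=x_J^{2^{J-1}}$ of degree $1/2$ is non-zero.
\end{proof}

A finite group $\Pi$ acting on $\Omega$ acts on $C(\Omega)$ and on $T_J(\Omega)$ by permuting labels. We write $\Tr(y)=\sum_{\sigma\in\Pi}\sigma y$.

\begin{proposition}\label{prop:trace}
Let $\kappa$ have characteristic $p$, and let $\Pi$ be an elementary abelian $p$-group with $|\Pi|>2^J$. Suppose that every orbit of $\Pi$ in $\Omega$ is either free or a single point. Then $x_1\notin\Tr(T_J(\Omega))$.
\end{proposition}

\begin{proof}
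Let $C$ and $C'$ be the components of degree $1/2$ of $C(\Omega)$ and of its subcomplex $C(\Omega^\Pi)$. By Lemma \ref{lem:koszul}, they are bounded resolutions of $T=T_J(\Omega)_{1/2}$ and of $T'=T_J(\Omega^\Pi)_{1/2}$. The group $\Pi$ acts trivially on $T'$, and $x_1\neq0$ in $T'$.

The quotient $C/C'$ has a basis of monomials, permuted by $\Pi$ up to sign. Each of them involves at least one label that is not fixed. Each involves at most $2^J$ labels, because every occurrence of a label contributes at least $2^{-J-1}$ to the degree. The stabilizer of the line spanned by such a monomial acts freely on the set of its non-fixed labels, so it has order at most $2^J$. Hence every term of $C/C'$ is a direct sum of modules induced from proper subgroups of $\Pi$.

Let $\zeta\in H^*(\Pi,\kappa)$ be the product of the Bocksteins of all non-zero elements of $H^1(\Pi,\mathbb F_p)$. It has positive even degree. It is not nilpotent, since the Bocksteins of a basis generate a polynomial subalgebra. It restricts to zero on every proper subgroup, since such a subgroup lies in the kernel of a non-zero homomorphism $\Pi\to\mathbb F_p$.

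By Shapiro's lemma, $\zeta$ kills the cohomology of each term of $C/C'$. As this complex is bounded, some power $\zeta^\ell$ kills its hypercohomology. By the long exact sequence, $\zeta^\ell$ then kills the kernel of
\[
H^*(\Pi,\kappa)\ot T'=H^*(\Pi,T')\longrightarrow H^*(\Pi,T).
\]
Since $\zeta^{\ell+1}\ot x_1\neq0$, we conclude that $\zeta\cdot x_1\neq0$ in $H^*(\Pi,T)$.

Suppose that $x_1=\Tr(y)$. We may take $y\in T$. Then $x_1\in H^0(\Pi,T)$ is a transfer from the trivial subgroup, and the projection formula gives $\zeta\cdot x_1=0$. This is a contradiction.
\end{proof}

\subsection{The base ring}\label{ssec:base}
Fix a non-principal ultrafilter on the positive integers. We choose fields $\kappa_i$ of characteristic $p_i>0$ whose ultraproduct $\kappa^*$ contains $\K$, as follows. If $\K$ has positive characteristic, take $\kappa_i=\K$. Otherwise, let $p_i$ be the $i$-th prime, and take the $\kappa_i$ algebraically closed, all of the same cardinality, larger than $|\K|$. Then $\kappa^*$ is algebraically closed of characteristic zero and of cardinality larger than $|\K|$, so $\K$ embeds in it.

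Put $\Pi_i=(\ZZ/p_i)^i$. Let $\sC$ be the ultraproduct of the categories of finite-dimensional representations of $\Pi_i$ over $\kappa_i$. Its objects are the sequences $Y=(Y_i)$, and $\Hom(Y,Y')$ is the ultraproduct of the spaces $\Hom_{\Pi_i}(Y_i,Y'_i)$. It is an additive $\K$-linear rigid symmetric monoidal category. Our ambient category is the category of presheaves on $\sC$.

We define three cocommutative Hopf algebras $D$, $K$ and $H$ in $\sC$ by the group algebras
\[
D_i=\kappa_i[\ZZ/i]=\kappa_i[U]/(U^i-1),\qquad K_i=\kappa_i[\Pi_i\times0]\ \subseteq\ H_i=\kappa_i[\Pi_i\times\ZZ/p_i].
\]
The group $\Pi_i$ acts trivially on $D_i$. It acts on $H_i$ through the group automorphisms
\[
\sigma\cdot(y,c)=(y+c\sigma,\,c).
\]
Let $\Omega_i=\ZZ/i\sqcup(\Pi_i\times\ZZ/p_i)$ be the natural basis of $X_i=D_i\oplus H_i$. The elements $(y,c)$ with $c\neq0$ have free orbits, and all other elements of $\Omega_i$ are fixed.

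The sequence $T_J=(T_J(\Omega_i))_i$, formed over the fields $\kappa_i$, is an algebra in $\sC$. There are algebra maps $T_J\to T_{J+1}$ which send $x_J$ to $x_{J+1}^2$ and fix the other variables. Set
\[
R=\varinjlim_JT_J .
\]
This is a $\Lambda$-algebra, and we define $A$ and $\omega$ by \eqref{eq:omega}.

\begin{lemma}\label{lem:base}
The ring $A$ is a local $\K$-algebra with nil maximal ideal, and $A_!\neq0$. The objects $D$, $K$ and $H$ are almost trivial over $R$.
\end{lemma}

\begin{proof}
The ring $A$ is the colimit over $J$ of the ultraproducts of the rings $T_J(\Omega_i)^{\Pi_i}$. Each of these ultraproducts maps onto $\kappa^*$ with nilpotent kernel, which gives the first claim. By Lemma \ref{lem:koszul}, $x_1\neq0$ in $A$, so $A_!\neq0$.

For $j\leq J$, consider the $T_J$-linear maps $T_J\ot X\to T_J^{\,4^j}\to T_J\ot X$ given by
\[
b\longmapsto(u^j_{rb})_r,\qquad (t_r)_r\longmapsto\sum_{r,a}t_rv^j_{ar}\ot a .
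\]
They are equivariant, and their composite is multiplication by $x_j$. So $X$ is almost trivial, and so are its direct summands $D$, $H$ and $K$.
\end{proof}

\subsection{The two extensions}
Let $L=\K[U^{\pm1}]$, with $U$ group-like. The element $U\in\Gamma(D)$ defines a morphism $A_!\ot_\K L\to\omega(D)$ of Hopf algebras in $\Firm(A)$. Using Lemma \ref{lem:unit}, put
\[
\cL=(A_!\ot_\K L)^\natural,\qquad \cD=\omega(D)^\natural,\qquad \cK=\omega(K)^\natural,\qquad \cH=\omega(H)^\natural .
\]
These are flat, commutative and cocommutative Hopf $A$-algebras. Informally, $\cL\to\cD$ describes the inclusion of $\mu_N$ into the multiplicative group for an infinitely large integer $N$. This inclusion is dominant and has trivial kernel.

\begin{theorem}\label{thm:notpure}
The map $\cL\to\cD$ is injective, its cokernel is a non-zero flat $A$-module, and $\cD\cL^+=\cD^+$. The algebra $\cD$ is neither pure nor flat over $\cL$.
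\end{theorem}

\begin{proof}
Let $L_r\subseteq L$ be spanned by the $U^a$ with $|a|\leq r$. These elements are distinct basis vectors of $D_i$ for $i>2r$, so $L_r\to D$ is a split monomorphism in $\sC$. Hence $A_!\ot_\K L_r\to\omega(D)$ is injective with flat cokernel. Passing to the colimit, $A_!\ot_\K L\to\omega(D)$ is injective with flat cokernel. By Lemma \ref{lem:unit}, $\cL\to\cD$ is injective with the same cokernel.

The coefficient of $U^{\lfloor i/2\rfloor}$ defines a split epimorphism $D\to\one$ that kills every $L_r$. So $\cD/\cL$ surjects onto $A_!\neq0$.

Multiplication by $U-1$ is a split epimorphism $D\to D^+$ in $\sC$, so $\cD^+=\omega(D^+)=(U-1)\omega(D)$. Since $\cL^+$ is firm, the ideal $\cD\cL^+$ is the image of
\[
\cL^+\ot_A\cD=\cL^+\ot_A\omega(D)=L^+\ot_\K\omega(D)\longrightarrow\cD^+ .
\]
It therefore equals $\cD^+$. By \eqref{eq:galois}, the map $\cD\to\cD\ot_\cL\cD$ is bijective, so $(\cD/\cL)\ot_\cL\cD=0$. As $\cD/\cL\neq0$, the extension is not pure.

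Finally, multiplication by $U-1$ is an injective endomorphism of the $\cL$-module $\cL_!=A_!\ot_\K L$. Applying $-\ot_\cL\cD$ gives multiplication by $U-1$ on $\cD_!=\omega(D)$. The elements $1+U+\dots+U^{i-1}\in D_i$ define a split monomorphism $\nu\colon\one\to D$ with $(U-1)\nu=0$. Thus $U-1$ kills a copy of $A_!\neq0$ inside $\omega(D)$, and $\cD$ is not flat over $\cL$.
\end{proof}

\begin{theorem}\label{thm:notflat}
The map $\cK\to\cH$ is a split monomorphism of $\cK$-modules, and its cokernel is flat over $A$. The $A$-module $\cH/\cH\cK^+$ is not flat, and $\cH$ is not flat over $\cK$.
\end{theorem}

\begin{proof}
Let $Q_i\subseteq H_i$ be spanned by the elements $(y,c)$ with $c\neq0$. Then $H=K\oplus Q$ as $K$-modules in $\sC$. Hence $\cK\to\cH$ is injective, with flat cokernel $\omega(Q)$. The composite
\[
\omega(Q)\subseteq\omega(H)=\cH_!\xrightarrow{\ \mu\ }\cH
\]
is a $\cK$-linear section of $\cH\to\cH/\cK=\omega(Q)$. This proves the first claim.

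If $\cH$ were flat over $\cK$, then $\cH/\cH\cK^+=\cH\ot_\cK A$ would be flat over $A$. So assume that $\cH/\cH\cK^+$ is flat, and let us derive a contradiction.

Let $f\colon K^+\ot H\to H$ be the multiplication, which is a morphism of almost trivial objects. Then $\coker\omega(f)=(\cH/\cH\cK^+)_!$ is flat. By Lemma \ref{lem:regular}, there is an $R$-linear map $g$ with $fgf=x_1f$. The map $g$ is defined over some $T_J$, and after increasing $J$ the equation holds over $T_J$. It then holds in the $i$-th component for all $i$ in a set belonging to the ultrafilter. Choose such an $i$ with $|\Pi_i|>2^J$, and write $T=T_J(\Omega_i)$.

We have obtained a $T$-linear and $\Pi_i$-equivariant endomorphism
\[
h=x_1-fg\colon\ T\ot H_i\to T\ot H_i
\]
that vanishes on the image $T\ot K_i^+H_i$ of $f$. Moreover $\pi h=x_1\pi$, where $\pi\colon T\ot H_i\to T\ot\kappa_i[\ZZ/p_i]$ is the projection with kernel $T\ot K_i^+H_i$.

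Let $t$ be the basis vector $(0,1)$ of $H_i$. For $\sigma\in\Pi_i$ we have $\sigma t-t\in K_i^+H_i$, so $h(t)$ is invariant. Its component along the free orbit $\Pi_it=\Pi_i\times\{1\}$ therefore has the form
\[
\sum_{\sigma\in\Pi_i}\sigma y\ot\sigma t\qquad\text{for some }y\in T .
\]
Comparing the coefficients of $\pi(t)$ in $\pi h(t)=x_1\pi(t)$ gives $\Tr(y)=x_1$. This contradicts Proposition \ref{prop:trace}.
\end{proof}

Lemma \ref{lem:base} and Theorems \ref{thm:notpure} and \ref{thm:notflat} together prove Theorem \ref{thmA}.

\subsection{Consequences for affine groupoids}
The Galois connection of \cite{EGSV} sends a sub-Hopf algebroid $\cK\subseteq\cH$ to the ideal $\cH\cK^+$. It is injective on pure sub-Hopf algebroids, and the normal subgroupoids that correspond to them are called \emph{pure} in \cite{EGSV}.

\begin{corollary}\label{cor:groupoids}
Let $A$ be the $\K$-algebra of \S\ref{ssec:base}.
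\begin{enumerate}
\item[(a)] The Galois connection of $(A,\cD)$ is not injective on the flat sub-Hopf algebroids with flat quotient. The homomorphism $\Spec\cD\to\Spec\cL$ of flat commutative affine group schemes is a monomorphism and is schematically dominant after every base change $A\to A'$, but it is not an isomorphism.
\item[(b)] The flat affine groupoid $G=\Spec\cH$ has a pure normal subgroupoid $N=\Spec(\cH/\cH\cK^+)$ that is not flat. The map $G\to\Spec\cK$ has no section locally for the fpqc topology, and $G$ is not an fpqc $N$-torsor over any affine scheme.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The distinct sub-Hopf algebroids $\cL$ and $\cD$ both give the ideal $\cD^+$. The homomorphism has trivial kernel. The map $\cL\to\cD$ stays injective after base change because $\cD/\cL$ is flat.

(b) By Theorem \ref{thm:notflat} and \cite[Theorem B]{EGSV}, $N$ is a pure normal subgroupoid, and it is not flat. Suppose that there are a faithfully flat $\cK$-algebra $\cK'$ and a $\cK$-algebra map $\cH\to\cK'$. Extending scalars in \eqref{eq:galois} gives
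\[
\cK'\ot_\cK\cH\ \cong\ \cK'\ot_A(\cH/\cH\cK^+).
\]
The left side is flat over $\cH$, and hence over $A$. The algebra $\cK'$ is faithfully flat over $A$, because $\cK$ is. So $\cH/\cH\cK^+$ would be flat over $A$, which is false.

Finally, suppose that $G$ is an fpqc $N$-torsor over an affine scheme $Y$. Then the ring of $Y$ consists of the $N$-invariants in $\cH$. By \eqref{eq:galois} and purity, this ring is $\cK$. So $G\to\Spec\cK$ would have a section locally, which we have just excluded.
\end{proof}

\end{document}
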